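\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NGA}{\nabla\mathrm{GA}}
\newcommand{\DGA}{\mathrm{DGA}}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Describing the zigzag algebra and its curved iterated integral with free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

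\begin{abstract}
Glass and Redden attached a zigzag algebra to every curved differential graded algebra, and used it to model endomorphism-valued forms on the path space by a curved iterated integral. We give a short proof of their main theorem. The zigzags with $n$ interior columns form the free product of $n+2$ copies of the algebra, and inserting the curvature is a derivation of this free product. Apart from the classical shuffle and Stokes formulas, the proof then comes down to identities between algebra maps or derivations, which are checked on a single letter. We keep track of all signs, and correct one in the original definition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a commutative differential graded algebra. Its two-sided bar complex $CH^I(\A)$, also called the interval Hochschild complex, is a dga under the shuffle product. When $\A$ is the de Rham algebra of a manifold $M$, Chen's iterated integral \cite{C} is a homotopy equivalence from this dga to the forms on the path space $PM$.

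Now let $E\to M$ be a vector bundle with connection, and put $\E=\End(E)$. The algebra $\Omega_\nabla(M,\E)$ is in general not commutative, and its differential squares to the commutator with the curvature. Glass and Redden \cite{GR}, building on \cite{Mil}, showed that Chen's picture survives when the bar complex is replaced by a \emph{zigzag algebra} $ZZ(\A)$. Its monomials are arrays of elements of $\A$, arranged on a path that crosses the interval back and forth, and taken modulo two relations. Their proof works with these arrays, following each operation through the rows, columns and endpoints. In this paper we give a proof that discards the arrays at the outset.

The idea is already visible in the integrand of a matrix-valued iterated integral, such as
\[ a(t_2)\,a'(t_1)\,a''(t_2). \]
Factors at different times cannot be moved past one another, while adjacent factors at the same time can be multiplied. These are the rules for words in a free product, with one copy of $\A$ for each time. The bar complex uses the tensor product, which is the coproduct of commutative algebras. The zigzag algebra turns out to be the same construction for the coproduct of associative algebras.

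Section \ref{sec:curved} recalls the category $\NGA$ of curved dgas. Section \ref{sec:zigzag} identifies zigzags with words. The curvature term of the differential is then built from commuting derivations, and the identity $D_z^2=[R_0,-]$ reduces to a telescoping sum. Section \ref{sec:It} defines the iterated integral by the universal property of the free product, and computes its derivative in the trivialization given by parallel transport. Section \ref{sec:Col} treats the commutative case. Theorems \ref{thm:ZZ}, \ref{thm:retract}, \ref{thm:It} and \ref{thm:Col} together give the main theorem of \cite{GR}.

\begin{theorem}[{\cite[Theorem 1.1]{GR}}]\label{thm:main}\
\begin{enumerate}[(1)]
\item $ZZ$ is a functor $\NGA\to\NGA$, and $\A$ is naturally homotopy equivalent to $ZZ(\A)$.
\item For every vector bundle with connection $E\to M$, the curved iterated integral $It$ is a well-defined morphism in $\NGA$. The following triangle commutes, and its three arrows are homotopy equivalences.
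\[ \xymatrix{
\Omega_{\nabla}(M,\E) \ar[rr]^{ev_0^*} \ar[dr]_{\eta} && \Omega_{\wn}(PM, ev_0^*\E) \\
& ZZ\big(\Omega_{\nabla}(M,\E)\big) \ar[ur]_{It}
} \]
\item For every commutative dga $\A$, the column-collapse map $Col\colon ZZ(\A)\to CH^I(\A)$ is a homotopy equivalence in $\DGA$.
\end{enumerate}
\end{theorem}

No result of \cite{GR} is used. The outside inputs are the Eilenberg--Mac Lane shuffle theorem, the theorems of Stokes and Fubini, and the existence of parallel transport. We prove (3) for all commutative dgas, whereas \cite[Proposition 6.4]{GR} treats de Rham algebras. Two conventions of \cite{GR} must be adjusted for the theorem to hold. Gradings must be allowed to be negative, and one sign in the curvature term of the differential must be corrected; see Remark \ref{rem:sign}.

Several ingredients have precedents. The definitions, and the plan of combining Stokes' theorem with two contractions, are those of \cite{GR}, where the algebraic contraction is adapted from \cite[Lemma 3.3]{GJP}. Simplicial algebras of free products and their shuffle products were studied, in the cyclic case and without curvature, by Castiglioni and Corti\~nas \cite{CC}, who extend work of Guccione, Guccione and Majadas. The simplicial treatment of Chen's map for commutative algebras is developed in \cite{GTZ}. Curvature insertions in a bar differential appear in \cite{GJ}, and our telescoping sum is modeled on the proof that inner derivations act trivially on Hochschild homology \cite[\S1.3]{Lod}. Lemma \ref{lem:gauge} is the classical radial gauge formula; compare \cite{Gro}. What we add is the identification of zigzags with free products, the description of the curvature term by derivations, and the resulting proof.

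\section{Curved DGAs}\label{sec:curved}

Algebras are unital, associative and $\mathbb{Z}$-graded over a fixed field, and commutators are graded. Given an algebra map $f$, an \emph{$f$-derivation} of degree $r$ is a linear map $\delta$ of degree $r$ with
\[ \delta(xy)=\delta(x)f(y)+(-1)^{r|x|}f(x)\delta(y). \]
For $f=\id$ we simply say derivation.

\begin{definition}
A \emph{curved dga} is an algebra $\A$ with a derivation $\nabla$ of degree $1$ and an element $R\in\A^2$ such that $\nabla^2=[R,-]$ and $\nabla R=0$. The morphisms of the category $\NGA$ are the algebra maps that preserve $\nabla$ and $R$. The objects with $R=0$ form the full subcategory $\DGA$.

Morphisms $f,g\colon\A\to\B$ are \emph{homotopic}, written $f\simeq g$, if $f-g=\nabla h+h\nabla$ for a linear map $h$ of degree $-1$. A morphism $f$ is a \emph{homotopy equivalence} if some morphism $g$ satisfies $gf\simeq\id$ and $fg\simeq\id$.
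\end{definition}

In \cite{GR} the grading is by $\mathbb{N}$. We use $\mathbb{Z}$ because $ZZ(\A)$ has elements of negative degree even when $\A$ does not.

\begin{example}
A connection on $E\to M$ with curvature $R$ induces a connection $\nabla$ on $\E=\End(E)$, and $\Omega_\nabla(M,\E)=(\Omega(M,\E),\nabla,R)$ is a curved dga. Let $PM=C^\infty([0,1],M)$ and $ev_0(\gamma)=\gamma(0)$, and write $(\E_0,\wn)=ev_0^*(\E,\nabla)$. Then $\Omega_{\wn}(PM,\E_0)$ is a curved dga with curvature $ev_0^*R$, and $ev_0^*$ is a morphism in $\NGA$.
\end{example}

\section{Zigzag Hochschild via free products}\label{sec:zigzag}

Fix a curved dga $(\A,\nabla,R)$. We first recall the construction of \cite[Section 4]{GR}.

Number $n+2$ columns by $0,\dots,n+1$, and call the columns $1,\dots,n$ \emph{interior}. For even $k\geq2$, a \emph{monomial} with $k$ rows is a pure tensor in $\A\otimes(\A^{\otimes(n+1)})^{\otimes k}$. Its entries occupy, in order, slots in the columns
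\[ 0\ \mid\ 1,\dots,n+1\ \mid\ n,\dots,0\ \mid\ 1,\dots,n+1\ \mid\ \cdots\ \mid\ n,\dots,0. \]
The odd rows run to the right and are called zigs; the even rows are zags. Let $Z_n$ be the direct sum of these tensor spaces over all $k$, modulo two relations.
\begin{enumerate}[(a)]
\item A zig and a zag of units, that is, $2n+2$ consecutive units, may be inserted next to an entry in column $0$.
\item If two entries $a,a'$ lie in the same column, interior or not, and only units lie between them, they may be replaced by $aa',1$.
\end{enumerate}

For an ordered partition $(S_1,\dots,S_r)$ of $\{1,\dots,N\}$, let $\sgn(S_1,\dots,S_r)$ be the sign of the permutation that lists $S_1$, then $S_2$, and so on, each in increasing order. Parts may be empty, and a part $\{u\}$ is written $u$. These signs multiply when a partition is refined.

\begin{definition}\label{def:ZZ}
The \emph{zigzag algebra} is $ZZ(\A)=\bigoplus_{n\geq0}Z_n[n]$. A monomial $x\in Z_n$ has degree $|x|-n$, where $|x|$ is the sum of the degrees of its entries. The differential is $D_z=\nabla_z+b_z+c_z$, with the following terms.
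\begin{itemize}
\item $\nabla_z$ is $(-1)^n$ times the extension of $\nabla$ to tensors by the Leibniz rule.
\item $b_z$ is the sum over $0\leq\ell\leq n$ of $(-1)^{n+\ell}$ times the operation that merges columns $\ell$ and $\ell+1$, multiplying the entries that come together. It is zero for $n=0$.
\item Let $x^{j,\ell}$ be $x$ with a new column between columns $\ell$ and $\ell+1$, containing $R$ in row $j$ and units in the other rows. Then
\begin{equation}\label{eq:cz}
c_zx=\sum_{\ell=0}^n\sum_{j=1}^k(-1)^{n+j+\ell}\,x^{j,\ell}.
\end{equation}
\end{itemize}
For monomials $x\in Z_n$ and $y\in Z_m$, the product is
\[ x\odot y=(-1)^{(|x|-n)m}\sum_{(S,T)}\sgn(S,T)\;x\odot_{S,T}y, \]
summed over the partitions of $\{1,\dots,n+m\}$ with $\#S=n$ and $\#T=m$. To form $x\odot_{S,T}y$, move the interior columns of $x$ to the positions $S$ and those of $y$ to the positions $T$, and pad both with columns of units. Then concatenate, multiplying the last entry of $x$ by the first entry of $y$.
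\end{definition}

That these operations respect (a) and (b) will follow from Proposition \ref{prop:dictionary}.

\subsection{Zigzags are words}

Let $F_n=\A*\dots*\A$ be the free product of $n+2$ copies of $\A$, indexed by the columns. The element $a$ of the $i$th copy is the \emph{letter} $a_i$. Thus $F_n$ is spanned by words, multilinear in their letters, subject only to $1_i=1$ and $a_ia'_i=(aa')_i$. An algebra map $f$ out of $F_n$, or an $f$-derivation, can be prescribed separately on each copy of $\A$. In particular, \emph{two algebra maps, or two $f$-derivations, are equal if they agree on letters.}

We \emph{read} a monomial by multiplying its entries in order, treating an entry $a$ in column $i$ as the letter $a_i$.

\begin{lemma}\label{lem:words}
Reading is an isomorphism $Z_n\cong F_n$ of graded vector spaces.
\end{lemma}

\begin{proof}
Reading respects (a) and (b). To invert it, \emph{place} a word in a monomial with enough rows: write its letters, in order, into slots of their own columns, and fill the other slots with units. Any two placements are equivalent. Indeed, by (b) we can slide the first letter back to the first slot in its column, then the second letter back to the next available slot in its column, and so on. The two results differ only by trailing zigs and zags of units, which (a) removes.

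The class of a placement is multilinear in the letters. It does not change when a letter $1_i$ is deleted, nor, by (b), when $a_ia_i'$ is replaced by $(aa')_i$. So placing is a linear map $F_n\to Z_n$. It is inverse to reading, since a placement of $w$ reads $w$, and each monomial is a placement of the word it reads.
\end{proof}

For $0\leq\ell\leq n$, define algebra maps $d_\ell\colon F_n\to F_{n-1}$ (if $n\geq 1$) and $s_\ell\colon F_n\to F_{n+1}$ by
\[ d_\ell a_i=\begin{cases}a_i& i\leq\ell\\ a_{i-1}& i>\ell,\end{cases}\qquad\qquad
s_\ell a_i=\begin{cases}a_i& i\leq\ell\\ a_{i+1}& i>\ell.\end{cases} \]
They act on the indices as the faces and degeneracies of the simplicial interval, so $F_\bullet$ is a simplicial algebra. For $x\in F_n$ and $S=\{i_1<\dots<i_n\}\subseteq\{1,\dots,N\}$, let $x(S)\in F_N$ be the iterated degeneracy of $x$ that moves the columns $0,1,\dots,n,n+1$ to $0,i_1,\dots,i_n,N+1$.

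Next, define derivations $\nabla$ and $\partial_u$, for $1\leq u\leq n$, of $F_n$ by
\[ \nabla a_i=(\nabla a)_i,\qquad\qquad \partial_ua_i=\begin{cases}0& i\leq u\\ [R_u,a_i]& i>u.\end{cases} \]
Then $c_\ell=\partial_{\ell+1}s_\ell$ is an $s_\ell$-derivation of degree $2$, with
\begin{equation}\label{eq:cl}
c_\ell a_i=0\quad(i\leq\ell),\qquad\qquad c_\ell a_i=[R_{\ell+1},a_{i+1}]\quad(i>\ell).
\end{equation}
Finally, for $x\in F_n$ and $y\in F_m$, put
\[ bx=\sum_{\ell=0}^n(-1)^\ell d_\ell x,\qquad cx=\sum_{\ell=0}^n(-1)^\ell c_\ell x,\qquad x\star y=\sum_{(S,T)}\sgn(S,T)\,x(S)\,y(T), \]
with $b=0$ on $F_0$.

\begin{prop}\label{prop:dictionary}
Reading turns the operations of Definition \ref{def:ZZ} into
\begin{equation}\label{eq:dictionary}
D_zx=(-1)^n(\nabla+b-c)x,\qquad x\odot y=(-1)^{(|x|-n)m}\,x\star y\qquad(x\in F_n,\ y\in F_m).
\end{equation}
In particular, they are well defined on $ZZ(\A)$.
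\end{prop}

\begin{proof}
For $\nabla_z$, $b_z$ and $\odot$ this restates the definitions. For $c_z$, insert a column of units between columns $\ell$ and $\ell+1$ of a monomial $x$; the result reads $s_\ell x$. The entries to the right of the new column form blocks of consecutive entries, each entered on a zig and left on the following zag. The derivation $\partial_{\ell+1}$ kills all other entries, and sends a block $w$ to $R_{\ell+1}w-wR_{\ell+1}$. Hence $\sum_j(-1)^{j+1}x^{j,\ell}$ reads $c_\ell x$, and $c_z=-(-1)^nc$.
\end{proof}

From now on $ZZ(\A)=\bigoplus_nF_n[n]$, with the operations \eqref{eq:dictionary}.

\subsection{The curved dga structure}

We use the shuffle theorem of Eilenberg and Mac Lane \cite[\S5]{EM}. For simplicial vector spaces $X$ and $Y$, it says that the maps
\[ X_n\otimes Y_m\to X_{n+m}\otimes Y_{n+m},\qquad x\otimes y\mapsto\sum_{(S,T)}\sgn(S,T)\,x(S)\otimes y(T), \]
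are associative, and form a chain map for the alternating sums of the faces.

To handle $c$, we write it as a shuffle too. Since $\sgn(u,S)=(-1)^{u-1}$ for a partition $(u,S)$ of $\{1,\dots,n+1\}$, we have
\begin{equation}\label{eq:cshuffle}
cx=\sum_{(u,S)}\sgn(u,S)\,\partial_u\big(x(S)\big).
\end{equation}
This formula can be iterated, because $(\partial_px)(S)=\partial_{i_p}(x(S))$ for $S=\{i_1<\dots<i_n\}$, as one sees on letters.

\begin{prop}\label{prop:Leibniz}
The product $\star$ is associative, with unit $1\in F_0$. For $x\in F_n$ and $y\in F_m$,
\begin{align*}
\nabla(x\star y)&=\nabla x\star y+(-1)^{|x|}x\star\nabla y,\\
b(x\star y)&=bx\star y+(-1)^nx\star by,\\
c(x\star y)&=cx\star y+(-1)^nx\star cy.
\end{align*}
\end{prop}

\begin{proof}
Associativity and the rule for $b$ are the shuffle theorem, followed by the multiplication of $F_\bullet$. The rule for $\nabla$ holds because $\nabla$ is a derivation that commutes with the degeneracies. By \eqref{eq:cshuffle},
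\begin{align*}
c(x\star y)&=\textstyle\sum\sgn(u,S,T)\,\partial_u\big(x(S)\,y(T)\big),\\
cx\star y&=\textstyle\sum\sgn(u,S,T)\,\partial_u\big(x(S)\big)\,y(T),\\
x\star cy&=\textstyle\sum\sgn(S,u,T)\,x(S)\,\partial_u\big(y(T)\big).
\end{align*}
The rule for $c$ follows, since $\partial_u$ is an even derivation and $\sgn(S,u,T)=(-1)^n\sgn(u,S,T)$.
\end{proof}

\begin{prop}\label{prop:relations}
We have $b^2=c^2=0$, $\ \nabla b=b\nabla$, $\ \nabla c=c\nabla$, and $bc+cb=[R_0,-]-\nabla^2$.
\end{prop}

\begin{proof}
The simplicial identities give $b^2=0$. On letters, $\nabla$ commutes with $d_\ell$, with $s_\ell$ and, since $\nabla R=0$, with $\partial_u$. So it commutes with $b$ and $c$.

For $u<v$, both $\partial_u\partial_v$ and $\partial_v\partial_u$ send $a_i$ to $[R_u,[R_v,a_i]]$ if $i>v$, and to $0$ otherwise. The derivation $[\partial_u,\partial_v]$ therefore vanishes, and the terms of
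\[ c^2x=\sum\sgn(u,v,S)\,\partial_u\partial_v\big(x(S)\big) \]
cancel in pairs.

For the last identity, note that
\[ d_jc_\ell=c_{\ell-1}d_j\quad(j<\ell),\qquad\qquad d_jc_\ell=c_\ell d_{j-1}\quad(j>\ell+1). \]
In each case the two sides are $d_js_\ell$-derivations, and they agree on letters by \eqref{eq:cl}. These terms of $bc$ cancel $cb$, leaving $bc+cb=\sum_\ell(d_\ell c_\ell-d_{\ell+1}c_\ell)$. This is a derivation of $F_n$, because $d_\ell s_\ell=d_{\ell+1}s_\ell=\id$. So is $[R_0,-]-\nabla^2$, and on a letter
\[ (bc+cb)a_i=\sum_{\ell<i}[R_\ell-R_{\ell+1},a_i]=[R_0,a_i]-[R_i,a_i]=[R_0,a_i]-\nabla^2a_i.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:ZZ}
$(ZZ(\A),\odot,D_z)$ is a curved dga with curvature $R_0\in F_0$, and it is functorial in $\A$.
\end{theorem}

\begin{proof}
The two bracketings of a triple $\odot$-product carry the same sign relative to $\star$, so $\odot$ is associative. Put $p=|x|-n$. After multiplication by $(-1)^{n+m+pm}$, the three rules of Proposition \ref{prop:Leibniz} become
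\[ \delta(x\odot y)=\delta x\odot y+(-1)^px\odot\delta y\qquad\text{for }\delta=\nabla_z,\ b_z,\ c_z. \]
Thus $D_z$ is a derivation. Since $b$ and $c$ change the parity of $n$, Proposition \ref{prop:relations} gives
\[ D_z^2=(\nabla+b-c)(\nabla-b+c)=\nabla^2+bc+cb=[R_0,-]. \]
This is also the commutator for $\odot$, as $R_0\odot x=R_0x$ and $x\odot R_0=xR_0$. Moreover $D_zR_0=(\nabla R)_0=0$. A morphism $f$ in $\NGA$ acts by $a_i\mapsto f(a)_i$, which commutes with all the operations and preserves $R_0$.
\end{proof}

\begin{remark}\label{rem:sign}
In \cite[(4.3)]{GR} the sign in \eqref{eq:cz} is printed as $(-1)^{n+j+\epsilon}$, where $\epsilon$ is the total degree of the entries preceding $R$, and the computation of $D_z^2$ is carried out up to sign. A correction is needed. Take $a$ of odd degree and $x=a_1\in F_0$. The printed sign gives $c_zx=-(R_1a_2+a_2R_1)$, and the $F_0$-component of $D_z^2x$ would be
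\[ [R_0,a_1]+2a_1(R_0-R_1). \]
The extra term is nonzero when $a$ and $R$ are nonzero and the characteristic is not $2$. We have replaced $\epsilon$ by $\ell$, which is the sign that Fubini's theorem produces in \eqref{eq:Fubini}. All other signs are those of \cite{GR}.
\end{remark}

\subsection{Retracting onto the original algebra}

Define $\eta\colon\A\to ZZ(\A)$ by $\eta(a)=a_0\in F_0$. Define $\alpha\colon ZZ(\A)\to\A$ to be the algebra map $a_i\mapsto a$ on $F_0$, and zero on $F_n$ for $n>0$. Let $h\colon F_n\to F_{n+1}$ be the algebra map $a_i\mapsto a_i$, which turns the last column into an interior one. All three maps are natural in $\A$.

\begin{theorem}\label{thm:retract}
The maps $\eta$ and $\alpha$ are morphisms in $\NGA$, and
\begin{equation}\label{eq:homotopy}
\alpha\eta=\id,\qquad\qquad \id-\eta\alpha=D_zh+hD_z.
\end{equation}
\end{theorem}

\begin{proof}
On $F_0$ the product $\odot$ is that of the free product, and $\bigoplus_{n>0}F_n$ is an ideal. So $\eta$ and $\alpha$ are algebra maps. They preserve the curvatures and commute with $\nabla$. They are morphisms because $b\eta=c\eta=0$ and $\alpha b=\alpha c=0$; here $\alpha b=0$ holds since $\alpha d_0=\alpha d_1$ on $F_1$. Clearly $\alpha\eta=\id$.

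Checking on the letters of $F_n$ gives
\[ \nabla h=h\nabla,\qquad c_\ell h=hc_\ell,\qquad d_\ell h=hd_\ell\quad(0\leq \ell\leq n),\qquad c_{n+1}h=0,\qquad d_{n+1}h=\id, \]
except that for $n=0$ the third identity is replaced by $d_0h=\eta\alpha$. Hence $ch=hc$ and $bh-hb=(-1)^{n+1}(\id-\eta\alpha)$. Therefore $D_zh+hD_z=(-1)^{n+1}(bh-hb)=\id-\eta\alpha$.
\end{proof}

\section{A Chen map out of the free products}\label{sec:It}

In this section $\A=\Omega_\nabla(M,\E)$. Smoothness of forms on $PM$, and identities between them, can be tested on smooth finite-dimensional families of paths. We may therefore compute as if $PM$ were an ordinary manifold of parameters. The pullbacks of $\E_0$ and $\wn$ to a product $X\times PM$ keep the same names.

\subsection{Integration}

Orient $\Delta^n=\{0=t_0\leq t_1\leq\dots\leq t_n\leq t_{n+1}=1\}$ by $dt_1\cdots dt_n$. Forms in $\Omega(\Delta^n\times PM,\E_0)$ can be integrated over $\Delta^n$, because their coefficients come from $PM$. As in \cite{GR}, the factor $dt_1\cdots dt_n$ is moved to the far left before integrating. We need three standard formulas:
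\begin{align}
\wn\int_{\Delta^n}\omega&=(-1)^n\int_{\Delta^n}\wn\omega+\sum_{\ell=0}^n(-1)^{n+\ell}\int_{\Delta^{n-1}}\omega|_{t_\ell=t_{\ell+1}},\label{eq:Stokes}\\
\int_{\Delta^n}\omega\wedge\int_{\Delta^m}\omega'&=(-1)^{(|\omega|-n)m}\sum_{(S,T)}\sgn(S,T)\int_{\Delta^{n+m}}p_S^*\omega\wedge p_T^*\omega',\label{eq:product}\\
\int_{\Delta^n}K_\ell\,\omega&=(-1)^\ell\int_{\Delta^{n+1}}\omega.\label{eq:Fubini}
\end{align}
The sum in \eqref{eq:Stokes} is absent for $n=0$. The projection $p_S$ retains the coordinates indexed by $S$. The operator $K_\ell$ integrates over the fibers of the projection $\Delta^{n+1}\to\Delta^n$ that forgets $t_{\ell+1}$: it contracts with $\partial/\partial t_{\ell+1}$, and then integrates this variable between its two neighbors. It has degree $-1$ and is linear, with the Koszul sign, over forms pulled back from $\Delta^n\times PM$.

In a local frame over $PM$, these are the scalar formulas applied to matrix entries. The first is Stokes' theorem; the connection form comes from $PM$, so it passes through the integral with the same sign $(-1)^n$ as $d$. The second is Fubini's theorem together with the decomposition of $\Delta^n\times\Delta^m$ according to the order of the coordinates. The third is Fubini's theorem.

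\begin{prop}\label{prop:PM}
Let $\kappa\colon M\to PM$ be the inclusion of the constant paths. Then $\kappa^*$ is a morphism in $\NGA$, with $\kappa^*ev_0^*=\id$ and $ev_0^*\kappa^*\simeq\id$.
\end{prop}

\begin{proof}
The first two claims follow from $ev_0\kappa=\id$. Define $H\colon\Delta^1\times PM\to PM$ by $H(s,\gamma)(t)=\gamma(st)$. It does not move initial points, so it pulls $(\E_0,\wn)$ back to $(\E_0,\wn)$. By \eqref{eq:Stokes}, the operator $h'=\int_{\Delta^1}H^*$ satisfies $\wn h'+h'\wn=\id-ev_0^*\kappa^*$.
\end{proof}

\subsection{Parallel transport}

Let $ev\colon[0,1]\times PM\to M$ be the evaluation map. Parallel transport along $\gamma$ identifies $E_{\gamma(t)}$ with $E_{\gamma(0)}$, and hence $ev^*E$ with the pullback of $ev_0^*E$ to $[0,1]\times PM$. For $a\in\A$, let $\hat a\in\Omega([0,1]\times PM,\E_0)$ be the form corresponding to $ev^*a$. Then $a\mapsto\hat a$ is an algebra map. Write $\iota$ for contraction with $\partial/\partial t$.

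\begin{lemma}\label{lem:gauge}
Let $\theta$ be the $1$-form on $[0,1]\times PM$, without $dt$-component, given by $\theta(t)=\int_0^t(\iota\hat R)(u)\,du$. Then
\[ \widehat{\nabla a}=\wn\hat a+[\theta,\hat a]\qquad\text{for all }a\in\A. \]
\end{lemma}

\begin{proof}
Under our identification, the connection pulled back by $ev$ equals the one pulled back by $ev_0$ plus an $\E_0$-valued $1$-form $\vartheta$. Thus
\[ \widehat{\nabla a}=\wn\hat a+[\vartheta,\hat a],\qquad\qquad\hat R=ev_0^*R+\wn\vartheta+\vartheta\wedge\vartheta. \]
The two connections have the same parallel sections along the lines $[0,1]\times\{\gamma\}$, so $\iota\vartheta=0$. They agree on $\{0\}\times PM$, so $\vartheta(0)=0$. Contracting the second equation gives $\iota\hat R=\partial\vartheta/\partial t$. Hence $\vartheta=\theta$.
\end{proof}

\subsection{The curved iterated integral}

Write $\hat a(t_i)$ and $\theta(t_i)$ for the pullbacks of $\hat a$ and $\theta$ along the map $\Delta^n\times PM\to[0,1]\times PM$ given by the coordinate $t_i$.

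\begin{definition}
Let $\Phi\colon F_n\to\Omega(\Delta^n\times PM,\E_0)$ be the algebra map with $\Phi(a_i)=\hat a(t_i)$. The \emph{curved iterated integral} is
\[ It(x)=\int_{\Delta^n}\Phi(x),\qquad x\in F_n. \]
\end{definition}

On a monomial, $\Phi$ evaluates each entry at the time of its column, transports it to $\gamma(0)$, and multiplies the results in order. So $It$ is the map of \cite[Definition 5.6]{GR}, and it is well defined on $ZZ(\A)$ by construction. Checking on letters gives
\begin{equation}\label{eq:Phi}
\Phi(d_\ell x)=\Phi(x)|_{t_\ell=t_{\ell+1}},\qquad\qquad\Phi\big(x(S)\big)=p_S^*\Phi(x).
\end{equation}

\begin{prop}\label{prop:It}
The map $It\colon ZZ(\A)\to\Omega_{\wn}(PM,\E_0)$ is a morphism in $\NGA$, and $It\circ\eta=ev_0^*$.
\end{prop}

\begin{proof}
We have $It(a_0)=\hat a(0)=ev_0^*a$ for $a_0\in F_0$. In particular, $It$ preserves the unit and the curvature. It is multiplicative by \eqref{eq:product} and \eqref{eq:Phi}. For the differentials, we claim that on $F_n$
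\begin{equation}\label{eq:key}
\wn\,\Phi=\Phi\,\nabla-\sum_{\ell=0}^nK_\ell\,\Phi\,c_\ell.
\end{equation}
Every term is a $\Phi$-derivation of degree $1$. For $K_\ell\Phi c_\ell$, this holds because $c_\ell$ is an even $s_\ell$-derivation and $K_\ell$ is linear over the forms $\Phi(s_\ell x)$, which are pulled back from $\Delta^n\times PM$. On a letter, \eqref{eq:cl} gives
\[ \sum_{\ell=0}^nK_\ell\,\Phi\,c_\ell\,a_i=\sum_{\ell<i}\Big[\int_{t_\ell}^{t_{\ell+1}}(\iota\hat R)(u)\,du,\ \hat a(t_i)\Big]=[\theta(t_i),\hat a(t_i)]. \]
So \eqref{eq:key} follows from Lemma \ref{lem:gauge}. Now apply \eqref{eq:Stokes} to $\Phi(x)$. Using \eqref{eq:key} and \eqref{eq:Fubini} for the first term and \eqref{eq:Phi} for the boundary terms, we obtain
\[ \wn\,It(x)=(-1)^nIt(\nabla x-cx)+(-1)^nIt(bx)=It(D_zx).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:It}
The morphisms $\eta$, $It$ and $ev_0^*=It\circ\eta$ are homotopy equivalences. A homotopy inverse of $It$ is $\eta\kappa^*$.
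\end{theorem}

\begin{proof}
Theorem \ref{thm:retract} and Proposition \ref{prop:PM} cover $\eta$ and $ev_0^*$. On constant paths, $\hat a(t_i)$ restricts to the pullback of $a$ along $\Delta^n\times M\to M$, which involves no $dt_j$. Hence $\kappa^*It=\alpha$. It follows that $(\eta\kappa^*)\circ It=\eta\alpha\simeq\id$ and $It\circ(\eta\kappa^*)=ev_0^*\kappa^*\simeq\id$.
\end{proof}

\section{Comparison with the interval Hochschild complex}\label{sec:Col}

Let $\A$ be a commutative dga, so that $R=0$ and $c=0$. Write $a_i\in\A^{\otimes(n+2)}$ for the tensor with $a$ in position $i$ and units elsewhere. By commutativity, our formulas for $d_\ell$, $s_\ell$ and $\nabla$ on letters define algebra maps and a derivation on these tensor powers as well. The interval Hochschild complex is $CH^I(\A)=\bigoplus_n\A^{\otimes(n+2)}[n]$, with the differential $D$ and the shuffle product given by \eqref{eq:dictionary}.

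\begin{definition}
The \emph{column-collapse map} $Col\colon ZZ(\A)\to CH^I(\A)$ consists of the algebra maps $F_n\to\A^{\otimes(n+2)}$ with $a_i\mapsto a_i$.
\end{definition}

On a monomial, $Col$ multiplies together the entries of each column, with the Koszul sign for reordering them. This is the map of \cite[Definition 6.1]{GR}.

\begin{theorem}\label{thm:Col}
For every commutative dga $\A$, the map $Col$ is a homotopy equivalence in $\DGA$.
\end{theorem}

\begin{proof}
The map $Col$ is surjective, and it commutes with $d_\ell$, $s_\ell$ and $\nabla$, as one sees on letters. So it is a morphism of dgas. On $CH^I(\A)$, define $\bar h(x)=x\otimes1$, and let $\bar\alpha$ be the multiplication $\A\otimes\A\to\A$ for $n=0$ and zero for $n>0$. Then $\bar h\,Col=Col\,h$ and $\bar\alpha\,Col=\alpha$. By surjectivity, $\bar\alpha$ is a morphism of dgas, and hence so is $g=\eta\bar\alpha$.

We have $g\,Col=\eta\alpha\simeq\id$. Applying $Col$ to the homotopy in \eqref{eq:homotopy} gives
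\[ (\id-Col\,g)\,Col=(D\bar h+\bar hD)\,Col. \]
Since $Col$ is surjective, $Col\,g\simeq\id$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
For the trivial line bundle with its trivial connection, the target of $\Phi$ is commutative, so $\Phi$ factors through $F_n\to\Omega(M)^{\otimes(n+2)}$. Thus $It$ is the composite of $Col$ with Chen's iterated integral, as in \cite[Proposition 6.4]{GR}.
\end{remark}

\end{document}
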